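\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\uapp}{u_{\rm app}^N}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pv}{p.v.}
\def\div{\operatorname{div}}

\title[An energy proof for the vortex method]{An energy proof of convergence for the vortex method in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

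\begin{document}

\begin{abstract}
An obstacle in a two-dimensional ideal fluid can be replaced by $N$ point vortices on its boundary, whose strengths are determined by the circulation and by tangency of the flow at intermediate points. Ars\'enio, Dormy and Lacave proved that the resulting linear system is invertible for large $N$, and that the velocity converges at a rate fixed by the regularity of the mesh.

We give a short and elementary proof of their theorem, under the same hypotheses. The main observation is that the equations, once summed along the boundary, form a coercive system, because the kinetic energy of a family of vortex blobs is nonnegative. Poisson's formula then gives the error estimate. No inversion of a singular integral operator, Fourier analysis or compactness argument is needed.
\end{abstract}

\maketitle
\tableofcontents

Boundary vortices allow one to compute a flow past an obstacle with the Biot--Savart law of the full plane. The price is a linear system which discretizes a singular integral equation, and whose stability is the main difficulty in justifying the method. The purpose of this article is to derive this stability from the positivity of kinetic energy, and thereby to obtain a simple proof of the convergence theorem of Ars\'enio, Dormy and Lacave \cite{ADL}.

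\section{The Euler equations outside an obstacle}

Let $\mathcal C\subset\R^2$ be a compact, simply connected set bounded by a $C^\infty$ curve, and let $\Omega=\R^2\setminus\mathcal C$. We write $(x_1,x_2)^\perp=(-x_2,x_1)$. The unit normal $n$ on $\partial\Omega$ points into $\Omega$, and $\tau=n^\perp$ is the counterclockwise unit tangent.

The vorticity $\omega$ of an ideal fluid in $\Omega$ is transported by the velocity $u$:
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad \omega(0)=\omega_0 .
\end{equation}
At each time, $u$ is recovered from $\omega$ and from the circulation $\gamma\in\R$ around the obstacle, which is conserved. To describe this reconstruction, we associate with a compactly supported measure $\nu$ its logarithmic potential and its velocity in the full plane:
\[
U[\nu](x)=\int\log|x-y|\,d\nu(y),\qquad
K_{\R^2}[\nu]=\frac1{2\pi}\nabla^\perp U[\nu].
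\]
For $\omega\in L^1_c(\Omega)$, one has $u=u_P+u_R$, where $u_P=K_{\R^2}[\omega]$ is smooth near $\mathcal C$ and $u_R\in C(\overline\Omega)\cap C^1(\Omega)$ is the unique solution of
\begin{equation}\label{uR}
\left\{
\begin{aligned}
&\div u_R=\curl u_R=0 \ \text{ in }\Omega, && u_R\cdot n=-u_P\cdot n\ \text{ on }\partial\Omega,\\
&u_R\to0\ \text{ at infinity}, && \textstyle\oint_{\partial\Omega}u_R\cdot\tau\,ds=\gamma .
\end{aligned}
\right.
\end{equation}

We identify $\R^2$ with $\mathbb C$ and use the Riemann mapping theorem in its classical form for smooth boundaries (see \cite[Lemma 2.1]{ILL}). There is a conformal map $T$ from $\Omega$ onto $\{|z|>1\}$ which extends to a $C^\infty$ diffeomorphism of the closures, such that $T'$ and $(T^{-1})'$ are bounded and $T(x)/x\to\beta\neq0$ at infinity.

\section{The boundary vortex method}

Placing vortices and collocation points alternately along a contour is a classical device in aerodynamics, known as the method of discrete vortices \cite{BL}. The numerical analysis of periodic singular integral equations is developed in \cite{PS,SV}, where the operators are treated as perturbations of Fourier multipliers on the circle. A related scheme on staggered grids, in which point masses arise as derivatives of step functions, is analyzed by such techniques in \cite{DLS}.

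For the precise system considered below, convergence was proved in \cite{ADLdisk} for the disk, by means of the discrete Hilbert transform, and in \cite{ADL} for every smooth obstacle. The proof in \cite[Sections 3--6]{ADL} combines the Plemelj formulas, a spectral gap for the double layer potential, a discrete Poincar\'e--Bertrand formula, several Neumann series and a study of the range of the discrete operator.

\subsection{Static convergence}

Let $L=|\partial\Omega|$ and $h=L/N$, and let $l:\R\to\partial\Omega$ be an $L$-periodic arc-length parametrization with $l'=\tau$. Given parameters
\[
0=s_1<\tilde s_1<s_2<\dots<s_N<\tilde s_N<L,
\]
we set $x_j=l(s_j)$ and $\tilde x_j=l(\tilde s_j)$. Their dependence on $N$ is omitted from the notation.

\begin{definition}
The mesh is \emph{well distributed} if there are an integer $\kappa\geq2$ and a constant $C_*$, both independent of $N$, such that
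\begin{equation}\label{mesh}
|s_j-(j-1)h|+|\tilde s_j-(j-\tfrac12)h|\leq C_*h^{\kappa+1}\qquad\text{for all }j.
\end{equation}
\end{definition}

The field $u_R$ is approximated by
\begin{equation}\label{approx}
\uapp(x)=\uapp[\omega,\gamma](x)=\frac1{2\pi}\sum_{j=1}^N\frac{\gamma_j^N}{N}\frac{(x-x_j)^\perp}{|x-x_j|^2},
\end{equation}
where $\gamma^N\in\R^N$ is required to solve
\begin{equation}\label{system}
\big[(\uapp+u_P)\cdot n\big](\tilde x_i)=0\quad(1\leq i\leq N-1),\qquad
\frac1N\sum_{j=1}^N\gamma_j^N=\gamma .
\end{equation}
We write $d(x)=\dist(x,\partial\Omega)$ and $\delta=\dist(\supp\omega,\partial\Omega)$, and measure the data by
\[
M=\Big(\frac1\delta+\frac1{\delta^{\kappa+1}}\Big)\|\omega\|_{L^1}+|\gamma| .
\]

\begin{theorem}\label{main}
For a well distributed mesh, there exist $N_0$ and $C$, depending only on $\Omega$, $\kappa$ and $C_*$, with the following property. For all $N\geq N_0$, $\omega\in L^1_c(\Omega)$ and $\gamma\in\R$, the system \eqref{system} has a unique solution $\gamma^N$, and
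\begin{equation}\label{error}
|u_R(x)-\uapp(x)|\leq\frac{C}{N^\kappa}\Big(\frac1{d(x)^2}+\frac1{d(x)^{\kappa+2}}\Big)M\qquad\text{for all }x\in\Omega .
\end{equation}
In particular, for every closed set $K\subset\Omega$,
\[
\|u_R-\uapp\|_{L^\infty(K)}\leq\frac{2C}{N^\kappa}\Big(\frac1{\dist(K,\partial\Omega)}+\frac1{\dist(K,\partial\Omega)^{\kappa+2}}\Big)M .
\]
\end{theorem}

The last estimate, which follows from $d^{-2}\leq d^{-1}+d^{-\kappa-2}$, is that of \cite[Theorem 2.1]{ADL}. Estimate \eqref{error} decays slightly faster at infinity.

The proof is organized as follows. In Section \ref{sec:sheet}, Poisson's formula gives an explicit vortex sheet generating $u_R$. In Section \ref{sec:energy}, we prove an energy inequality which shows that \eqref{system} is invertible. This stability estimate loses a factor $N$, but it suffices to bound the total strength of the vortices. In Section \ref{sec:proof}, we obtain this bound and then reach the full rate by testing the equations against a primitive of the Poisson kernel. Appendix \ref{sec:riemann} contains the one quadrature estimate that we need.

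\begin{remark}
Several ingredients are borrowed. Bounding an interaction energy by spreading point charges over spheres is due to Onsager \cite{Onsager}. The formulas of Lemma \ref{poisson} are the classical balayage of a point mass. The accuracy of staggered Riemann sums for principal values is known from Sidi and Israeli \cite{SI}. The last step is a duality argument of Aubin--Nitsche type \cite[Section 3.2]{Ciarlet}, and smooth test functions play a similar role in \cite[Section 5]{ADL}. What is new, to our knowledge, is the coercivity in Proposition \ref{coercive} and the resulting proof.
\end{remark}

\subsection{Dynamic convergence}

Fix $\omega_0\in C^1_c(\Omega)$, $\gamma\in\R$ and $t_1>0$. By Kikuchi's theorem \cite{Kikuchi}, equation \eqref{euler} has a unique classical solution, with $\omega\in C^1_c([0,t_1]\times\overline\Omega)$ and $u\in C^1([0,t_1]\times\overline\Omega)$. Its vortex approximation is
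\begin{equation}\label{eulerN}
\partial_t\omega^N+\big(K_{\R^2}[\omega^N]+\uapp[\omega^N,\gamma]\big)\cdot\nabla\omega^N=0,\qquad\omega^N(0)=\omega_0 .
\end{equation}
For completeness, we also recover \cite[Theorems 2.2 and 2.3]{ADL}. They are deduced from Theorem \ref{main} in Section \ref{sec:dynamic}, which is not used elsewhere.

\begin{theorem}\label{dynamic}
For a well distributed mesh and all sufficiently large $N$, equation \eqref{eulerN} has a unique solution $\omega^N\in C^1_c([0,t_1]\times\Omega)$. These solutions are bounded in $C^1$, are supported in a fixed compact set, and satisfy
\[
\|\omega-\omega^N\|_{L^\infty([0,t_1]\times\Omega)}=\OO(N^{-\kappa}).
\]
\end{theorem}

\section{Representation by a vortex sheet}\label{sec:sheet}

Outside Section \ref{sec:dynamic}, all constants depend only on $\Omega$, $\kappa$ and $C_*$. We extend the mesh by $s_{j+N}=s_j+L$ and $\tilde s_{j+N}=\tilde s_j+L$. Integrals in $s$ or $t$ run over one period. A smooth $L$-periodic function $\varphi$ is identified with the measure $\varphi\,ds$ on $\partial\Omega$, whose potential $U[\varphi]$ is continuous on $\R^2$.

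\subsection{The kernel}

Set
\[
k(s,t)=\partial_s\log|l(s)-l(t)|,\qquad f(s)=-\frac{d}{ds}U[\omega](l(s)),\qquad m_j=\frac{\gamma_j^N}N .
\]
Since $v^\perp\cdot n=-v\cdot\tau$ for every vector $v$, the system \eqref{system} reads
\begin{equation}\label{system2}
\sum_{j=1}^Nk(\tilde s_i,s_j)\,m_j=f(\tilde s_i)\quad(1\leq i\leq N-1),\qquad\sum_{j=1}^Nm_j=\gamma .
\end{equation}
For $|s-t|\leq 3L/4$, we have
\begin{equation}\label{split}
k(s,t)=\frac1{s-t}+\partial_s\rho(s,t),\qquad\text{where}\quad\rho(s,t)=\log\left|\frac{l(s)-l(t)}{s-t}\right| .
\end{equation}
On this strip, $\rho$ is smooth with bounded derivatives, and $\rho(t,t)=0$ because $|l'|=1$. For smooth periodic $\varphi$, we shall use the identities
\begin{equation}\label{B}
\begin{aligned}
B\varphi(s)&:=\pv\!\int k(s,t)\varphi(t)\,dt=\frac d{ds}U[\varphi](l(s)),\\
B^*\varphi(t)&:=\pv\!\int k(s,t)\varphi(s)\,ds=-U[\varphi'](l(t)).
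\end{aligned}
\end{equation}
To check them, remove the arc $|s-t|<\eps$ from the integral defining $U$, then differentiate or integrate by parts. By \eqref{split}, the boundary terms are $\OO(\eps|\log\eps|)$ and the truncated integrals converge uniformly. In particular, $B1$ is bounded and $B^*1=0$.

\subsection{Poisson's formula}

Let $w(s)=T(l(s))$ and, for $y\in\Omega$,
\[
P_\infty(s)=\frac{|w'(s)|}{2\pi},\qquad
P_y(s)=\frac{|w'(s)|}{\pi}\operatorname{Re}\frac{w(s)}{T(y)-w(s)} .
\]

\begin{lemma}\label{poisson}
One has $\int P_\infty\,ds=1$ and $\int P_y\,ds=0$. For all $\zeta\in\mathcal C$,
\begin{equation}\label{balayage}
U[P_\infty](\zeta)=-\log|\beta|,\qquad U[P_y](\zeta)=\log|y-\zeta|-\log|T(y)/\beta| .
\end{equation}
Moreover,
\begin{equation}\label{Pbound}
\|P_y\|_{C^\kappa}\leq\frac C{d(y)}+\frac C{d(y)^{\kappa+1}},\qquad
\|\nabla_yP_y\|_{C^\kappa}\leq\frac C{d(y)^2}+\frac C{d(y)^{\kappa+2}} .
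\end{equation}
\end{lemma}

\begin{proof}
The Poisson kernel of $\{|z|>1\}$ is $\frac{|z|^2-1}{|z-w|^2}=1+2\operatorname{Re}\frac w{z-w}$. Hence every bounded harmonic function $v$ on $\Omega$ which is continuous on $\overline\Omega$ satisfies
\[
v(\infty)=\int v(l(s))P_\infty(s)\,ds,\qquad v(y)-v(\infty)=\int v(l(s))P_y(s)\,ds .
\]
The choice $v=1$ gives the two masses. For $\zeta$ in the interior of $\mathcal C$, the choice $v(y)=\log|y-\zeta|-\log|T(y)|$ gives \eqref{balayage}, which extends to $\partial\Omega$ by continuity. Finally, $|T(y)-w(s)|\geq|T(y)|-1\geq d(y)/C$ because $(T^{-1})'$ is bounded. As $T'$ is also bounded, \eqref{Pbound} follows by differentiation.
\end{proof}

\begin{lemma}\label{sheet}
The smooth density $g=\gamma P_\infty-\int_\Omega P_y\,\omega(y)\,dy$ satisfies
\[
\int g\,ds=\gamma,\qquad Bg=f,\qquad u_R=K_{\R^2}[g]\ \text{ in }\Omega,\qquad\|g\|_{C^\kappa}+\|f\|_{C^\kappa}\leq CM .
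\]
\end{lemma}

\begin{proof}
The mass of $g$ and the bound on $g$ follow from Lemma \ref{poisson}, and the bound on $f$ from its definition. By \eqref{balayage}, the continuous function $U[g]+U[\omega]$ is constant on $\mathcal C$, so that $Bg=f$. This function is harmonic in $\Omega$ near $\partial\Omega$. By Schwarz reflection in the variable $T(x)$, it is therefore smooth up to $\partial\Omega$, and $K_{\R^2}[g]+u_P$ is tangent there. Lastly, $K_{\R^2}[g]$ is divergence and curl free in $\Omega$, and equals $\frac{\gamma x^\perp}{2\pi|x|^2}+\OO(|x|^{-2})$ at infinity. It thus solves \eqref{uR}.
\end{proof}

\section{Solving system (\ref{system}) by an energy inequality}\label{sec:energy}

The $N-1$ tangency conditions prescribe the tangential derivative of the stream function between consecutive vortices. Their partial sums are therefore discrete values of the stream function at the $N$ vortices. Pairing these values with the strengths should produce an energy, and the next result confirms this.

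\begin{proposition}\label{coercive}
There is $N_0$ such that the following holds for $N\geq N_0$. Let $e\in\R^N$ satisfy $\sum_je_j=0$, and set $r_i=\sum_{j=1}^Nk(\tilde s_i,s_j)e_j$. Then
\begin{equation}\label{energy}
-h\sum_{a=1}^Ne_a\sum_{i=1}^{a-1}r_i\geq\frac13\sum_{j=1}^Ne_j^2 .
\end{equation}
Consequently,
\begin{equation}\label{stability}
\sum_{j=1}^N|e_j|\leq3LN\max_{1\leq i\leq N-1}|r_i| .
\end{equation}
\end{proposition}

\begin{proof}
Define $V_{aj}$, for $a\in\Z$, by $V_{jj}=0$ and $V_{a+1,j}-V_{aj}=hk(\tilde s_a,s_j)$. Since $\sum_ae_a=0$,
\[
h\sum_{a=1}^Ne_a\sum_{i=1}^{a-1}r_i=\sum_{a,j=1}^Ne_ae_j(V_{aj}-V_{1j})=\sum_{a\neq j}e_ae_jV_{aj}.
\]
We write $S=\sum_je_j^2$ and note that $\sum_{a\neq j}e_ae_j=-S$.

\medskip\noindent\textbf{The discrete potential.}
For $a\neq j$ in $\{1,\dots,N\}$, let $q=q(a,j)\in[1,N/2]$ be the distance from $a-j$ to $N\Z$. We claim that
\begin{equation}\label{V}
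V_{aj}=\log\frac{|x_a-x_j|}h+\lambda_q+\OO(h^2),\qquad\text{where}\quad\lambda_q=\sum_{b=1}^q\frac1{b-\frac12}-\log q .
\end{equation}
Lemma \ref{riemann} and $B^*1=0$ give $V_{a+N,j}-V_{aj}=\OO(h^2)$, so we may assume that $a=j\pm q$. If $a=j+q$, then $V_{aj}=h\sum_{i=j}^{a-1}k(\tilde s_i,s_j)$, and we insert \eqref{split}. By \eqref{mesh}, the singular part contributes
\[
\sum_{b=1}^q\frac1{b-\frac12+\OO(h^2)}=\sum_{b=1}^q\frac1{b-\frac12}+\OO(h^2),
\]
because $\sum b^{-2}<\infty$. By the midpoint rule, the smooth part contributes
\[
\rho(s_a,s_j)+\OO(h^2)=\log|x_a-x_j|-\log(qh)+\OO(h^2).
\]
If $a=j-q$, then $V_{aj}=-h\sum_{i=a}^{j-1}k(\tilde s_i,s_j)$, which has the same two contributions. This proves \eqref{V}.

\medskip\noindent\textbf{The logarithmic term.}
Since $\rho$ is bounded and vanishes on the diagonal, the minimal distance between two vortices is $(1+o(1))h$. For large $N$, the closed disks of radius $h/3$ centered at the $x_j$ are thus disjoint. Let $\nu$ be the measure obtained by spreading each mass $e_j$ uniformly over the boundary of the corresponding disk. By the mean value property,
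\[
U[\nu](x)=\sum_je_j\log\max\big(|x-x_j|,h/3\big).
\]
This function is Lipschitz and solves $\Delta U[\nu]=2\pi\nu$. As $\nu$ has total mass zero, it is $\OO(|x|^{-1})$ at infinity, with gradient $\OO(|x|^{-2})$. The mean value property and Green's formula now give
\[
\sum_{a\neq j}e_ae_j\log|x_a-x_j|+S\log\frac h3=\int U[\nu]\,d\nu=-\frac1{2\pi}\int_{\R^2}|\nabla U[\nu]|^2\,dx\leq0,
\]
that is,
\begin{equation}\label{onsager}
\sum_{a\neq j}e_ae_j\log\frac{|x_a-x_j|}h\leq S\log3 .
\end{equation}

\medskip\noindent\textbf{The lattice term.}
The integral of the convex function $1/t$ over $[q,q+1]$ lies between its midpoint and trapezoidal approximations. Hence
\[
0\leq\lambda_q-\lambda_{q+1}=\int_q^{q+1}\frac{dt}t-\frac1{q+\frac12}\leq\frac1{2q(q+1)(2q+1)}\leq\frac1{8q^2}-\frac1{8(q+1)^2}.
\]
So $\lambda_q$ has a limit $\lambda$, and $0\leq\lambda_q-\lambda\leq\frac1{8q^2}$. In particular $\lambda\geq\frac{15}8$, since $\lambda_1=2$. For fixed $j$, each value of $q(a,j)$ occurs at most twice. Using $|e_ae_j|\leq\frac12(e_a^2+e_j^2)$, we obtain
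\begin{equation}\label{lattice}
\sum_{a\neq j}e_ae_j\lambda_{q(a,j)}\leq-\lambda S+2S\sum_{q\geq1}\frac1{8q^2}\leq\Big(\frac{\pi^2}{24}-\frac{15}8\Big)S .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Since $(\sum_j|e_j|)^2\leq NS$, the remainder in \eqref{V} contributes at most $ChS$. Adding \eqref{onsager} and \eqref{lattice}, we find
\[
-\sum_{a\neq j}e_ae_jV_{aj}\geq\Big(\frac{15}8-\frac{\pi^2}{24}-\log3-Ch\Big)S .
\]
As $\frac{15}8-\frac{\pi^2}{24}-\log3=0.365\ldots>\frac13$, this yields \eqref{energy} for large $N$. The left-hand side of \eqref{energy} is at most $L\sum_j|e_j|\max_{i<N}|r_i|$, and $S\geq\frac1N(\sum_j|e_j|)^2$, whence \eqref{stability}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $N\geq N_0$. By \eqref{stability}, the square system \eqref{system2} has a trivial kernel. It therefore has a unique solution $(m_j)$.

\medskip\noindent\textbf{The total strength is bounded.}
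Choose the constant $c$ so that $h\sum_j(g(s_j)+c)=\gamma$, and set $e_j=m_j-h(g(s_j)+c)$. Then $\sum_je_j=0$. Lemma \ref{sheet} and Lemma \ref{riemann} with $p=1$ give $c=\OO(hM)$ and, for $1\leq i\leq N-1$,
\[
\sum_jk(\tilde s_i,s_j)e_j=f(\tilde s_i)-B(g+c)(\tilde s_i)+\OO\big(h\|g+c\|_{C^2}\big)=\OO(hM).
\]
Here we used that $Bg=f$, that $B1$ is bounded and that $\kappa\geq2$. By \eqref{stability}, $\sum_j|e_j|\leq CM$, and so
\begin{equation}\label{mass}
\sum_{j=1}^N|m_j|\leq CM .
\end{equation}

\medskip\noindent\textbf{The error estimate.}
The measure $\nu=\sum_jm_j\delta_{x_j}-g\,ds$ has total mass zero. Integrating the second identity in \eqref{balayage} with respect to $d\nu(\zeta)$ gives
\begin{equation}\label{dual}
U[\nu](x)=\int P_x(s)\,U[\nu](l(s))\,ds\qquad\text{for all }x\in\Omega .
\end{equation}
Fix $x\in\Omega$ and define the $\R^2$-valued function
\[
\psi(s)=\int_{\tilde s_N}^s\nabla_x^\perp P_x(t)\,dt .
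\]
By Lemma \ref{poisson}, $\psi$ is periodic and $\|\psi\|_{C^{\kappa+1}}\leq CD$, where $D=d(x)^{-2}+d(x)^{-\kappa-2}$. We apply $\nabla_x^\perp$ to \eqref{dual}. Using Lemma \ref{sheet}, the identities \eqref{B} and an integration by parts, we get
\begin{align*}
2\pi(\uapp-u_R)(x)&=\sum_jm_jU[\psi'](x_j)-\int\psi'(s)\,U[g](l(s))\,ds\\
&=-\sum_jm_jB^*\psi(s_j)+\int\psi f\,ds .
\end{align*}
Replace both integrals on the last line by Riemann sums at the points $\tilde s_i$. By Lemma \ref{riemann} with $p=\kappa$, the bound \eqref{mass} and $\|f\|_{C^\kappa}\leq CM$, this gives
\[
2\pi(\uapp-u_R)(x)=h\sum_{i=1}^N\psi(\tilde s_i)\Big(f(\tilde s_i)-\sum_{j=1}^Nk(\tilde s_i,s_j)m_j\Big)+\OO(h^\kappa DM).
\]
The terms with $i<N$ vanish by \eqref{system2}, and the term $i=N$ vanishes because $\psi(\tilde s_N)=0$. This proves \eqref{error}. \qed

\section{Proof of the dynamic theorem}\label{sec:dynamic}

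We construct $\omega^N$ by a contraction argument near the exact solution. Constants may now depend on $\omega_0$, $\gamma$ and $t_1$, but not on $N$.

Since $u$ is $C^1$ and tangent to $\partial\Omega$, its trajectories starting from $\supp\omega_0$ fill a compact subset of $\Omega$. Let $K\subset\Omega$ be a compact neighborhood of this set, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ on $K$. For a continuous function $\xi$ on $[0,t_1]\times\R^2$, uniformly Lipschitz in $x$ and supported in $[0,t_1]\times K$, set
\[
v_\xi=\chi\big(K_{\R^2}[\xi]+\uapp[\xi,\gamma]\big).
\]
At each time, we have
\begin{equation}\label{vbounds}
\begin{gathered}
\|v_\xi-v_\eta\|_{L^\infty}\leq C_0\|\xi-\eta\|_{L^\infty},\qquad
\|v_\xi-v_\eta\|_{C^1}\leq C_0\|\xi-\eta\|_{C^{0,1/2}},\\
\|v_\omega-\chi u\|_{C^1}\leq C_0N^{-\kappa}.
\end{gathered}
\end{equation}
The first two estimates follow from the standard bounds on $K_{\R^2}$ and from \eqref{mass} applied to the data $(\xi-\eta,0)$. The third follows from Theorem \ref{main} and interior estimates for the harmonic field $\uapp-u_R$. The second estimate also shows that $v_\xi$ and $\nabla v_\xi$ are continuous in $(t,x)$. The problem
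\begin{equation}\label{transport}
\partial_t\theta+v\cdot\nabla\theta=0,\qquad\theta(0)=\omega_0,
\end{equation}
with $v=v_\xi$ therefore has a unique $C^1$ solution, which we call $\Phi\xi$. For $v=\chi u$, the solution is $\omega$.

Let $A=1+\sup_t\|\nabla(\chi u)\|_{L^\infty}$ and $R=1+e^{At_1}\|\nabla\omega_0\|_{L^\infty}$. If two fields $v_1,v_2$ are $A$-Lipschitz in $x$, then the corresponding solutions $\theta_1,\theta_2$ of \eqref{transport} are $R$-Lipschitz in $x$, and integration along characteristics gives
\begin{equation}\label{difference}
\|(\theta_1-\theta_2)(t)\|_{L^\infty}\leq R\int_0^t\|(v_1-v_2)(t')\|_{L^\infty}\,dt' .
\end{equation}
Set $\|\xi\|_*=\sup_te^{-2C_0Rt}\|\xi(t)\|_{L^\infty}$. Let $E$ be the set of functions $\xi$ as above which are $R$-Lipschitz in $x$ and satisfy $\|\xi-\omega\|_*\leq2C_0Rt_1N^{-\kappa}$. This set contains $\omega$ and is complete for $\|\cdot\|_*$.

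By interpolation and \eqref{vbounds}, $\|v_\xi-\chi u\|_{C^1}=\OO(N^{-\kappa/2})$ uniformly for $\xi\in E$. For large $N$, the field $v_\xi$ is thus $A$-Lipschitz. By Gr\"onwall's lemma, its trajectories starting from $\supp\omega_0$ also remain in $K$. Moreover, \eqref{vbounds} and \eqref{difference} give
\[
\|\Phi\xi-\Phi\eta\|_*\leq\tfrac12\|\xi-\eta\|_*\quad(\xi,\eta\in E),\qquad\|\Phi\omega-\omega\|_*\leq C_0Rt_1N^{-\kappa}.
\]
Hence $\Phi$ is a contraction of $E$ into itself. Its fixed point $\omega^N$ is $C^1$, and it solves \eqref{eulerN} because $\chi=1$ on its support. The error estimate and the bound on $\nabla\omega^N$ are part of the definition of $E$, and the equation then bounds $\partial_t\omega^N$.

Finally, given two solutions in $C^1_c([0,t_1]\times\Omega)$, enlarge $K$ to contain both supports and take $R$ larger than both gradients. Then \eqref{difference}, the first estimate in \eqref{vbounds} and Gr\"onwall's lemma show that they coincide. \qed

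\appendix

\section{Riemann sums for principal values}\label{sec:riemann}

By the Euler--Maclaurin formula, every $L$-periodic function $G\in C^p$, with $p\geq1$, satisfies
\begin{equation}\label{EM}
\Big|h\sum_{q=1}^NG(\sigma_0+qh)-\int G\Big|\leq Ch^p\|G\|_{C^p}\qquad\text{for all }\sigma_0\in\R .
\end{equation}
A symmetry argument extends this estimate to the kernel $k$.

\begin{lemma}\label{riemann}
Let $1\leq p\leq\kappa$ be an integer and let $\varphi$ be smooth and $L$-periodic. For a well distributed mesh and large $N$, both $h\sum_{j=1}^N\varphi(s_j)$ and $h\sum_{i=1}^N\varphi(\tilde s_i)$ differ from $\int\varphi$ by at most $Ch^p\|\varphi\|_{C^p}$. Moreover, uniformly in $j$ and $i$ respectively,
\begin{align*}
h\sum_{i=1}^Nk(\tilde s_i,s_j)\varphi(\tilde s_i)&=B^*\varphi(s_j)+\OO\big(h^p\|\varphi\|_{C^{p+1}}\big),\\
h\sum_{j=1}^Nk(\tilde s_i,s_j)\varphi(s_j)&=B\varphi(\tilde s_i)+\OO\big(h^p\|\varphi\|_{C^{p+1}}\big).
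\end{align*}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{EM} and \eqref{mesh}. For the other two, set
\[
F(\sigma)=k(s_j+\sigma,s_j)\varphi(s_j+\sigma)\qquad\text{or}\qquad F(\sigma)=k(\tilde s_i,\tilde s_i+\sigma)\varphi(\tilde s_i+\sigma).
\]
In both cases $F$ is periodic, and by \eqref{split} the function $H(\sigma)=\sigma F(\sigma)$ satisfies $\|H\|_{C^{p+1}}\leq C\|\varphi\|_{C^{p+1}}$ on $[-3L/4,3L/4]$. The sum to be estimated is $h\sum_qF(\sigma_q)$, where $q$ runs over the $N$ half-integers in $(-N/2,N/2]$ and $\sigma_q=qh+\OO(h^{\kappa+1})$. Since $|F'(\sigma)|\leq C\|\varphi\|_{C^1}\sigma^{-2}$, replacing each $\sigma_q$ by $qh$ changes the sum by at most
\[
Ch^{\kappa+2}\|\varphi\|_{C^1}\sum_q(qh)^{-2}\leq Ch^\kappa\|\varphi\|_{C^1}.
\]
The points $qh$ are symmetric about $0$ modulo $L$. We may therefore replace $F$ by its even part
\[
G(\sigma)=\frac{H(\sigma)-H(-\sigma)}{2\sigma}=\frac12\int_{-1}^1H'(t\sigma)\,dt\qquad(|\sigma|\leq3L/4).
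\]
This function is periodic and smooth, with $\|G\|_{C^p}\leq C\|\varphi\|_{C^{p+1}}$ and $\int G=\pv\!\int F$. The result now follows from \eqref{EM}.
\end{proof}

\end{document}
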